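\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\defn}[1]{\textbf{#1}}

\title{Patching the random symmetric travelling salesman problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of $K_n$ independent exponential lengths of mean $1$.
By work of Frieze and of W\"astlund, the shortest Hamilton cycle exceeds the
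shortest fractional $2$-factor by only $o(1)$.
For directed instances the corresponding gap has long been known to be
$n^{-1+o(1)}$, while for symmetric instances no polynomial rate was available.
We prove three results.
\begin{itemize}
\item The expected gap lies between $c/n$ and $C\log^2n/n$, and a tour
  achieving the upper bound can be found in polynomial time.
  The upper bound also holds for uniform lengths.
\item The optimal fractional $2$-factor rounds to a union of $O(\log n)$ paths
  and cycles in expectation. This is the order of the number of cycles of a
  random permutation.
\item With high probability, an optimal tour can be found in time
  $\exp(n^{1/2+o(1)})$.
\end{itemize}
The patching takes place in the random $k$-nearest neighbour graph, by a method
that Frieze, Krivelevich and Michaeli used to build Hamilton cycles on a budget.
\end{abstract}

\section{Introduction}

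\subsection{The model}
In the mean-field model of the travelling salesman problem, the edges $e$ of
$K_n$ receive independent \defn{lengths} $w_e$, each exponential with mean $1$.
A \defn{tour} is a Hamilton cycle, and $\TSP$ denotes the minimum length of a
tour. A \defn{fractional $2$-factor} is a vector $x\in[0,1]^{E(K_n)}$ with
\[
  \sum_{e\ni v}x_e=2\qquad\text{for every vertex }v.
\]
We write $\LP$ for the minimum of $w\cdot x$ over these vectors.
Both the length of a shortest $2$-factor and the Held--Karp bound~\cite{HK}
lie between $\LP$ and $\TSP$. All four quantities are of constant order.

A natural way to look for a short tour is to solve a relaxation and then
\emph{patch} its cycles together. Karp~\cite{Karp} showed that this works
extremely well for random \emph{asymmetric} instances. There the relaxation is
the assignment problem. Relabelling the columns of the cost matrix shows that
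its solution is a uniformly random permutation, so only about $\log n$ cycles
need patching. The resulting gap is $n^{-1+o(1)}$~\cite{DF,FS}.

A symmetric matrix cannot be relabelled in this way, and the cycle structure of
its optimal $2$-factor is much harder to control. Frieze~\cite{Fri} proved that
the shortest tour and the shortest $2$-factor nevertheless differ by $o(1)$ with
high probability (\whp). His argument works with a bound of order $n/\log n$ on
the number of cycles. It leaves open whether symmetric instances behave like
asymmetric ones. Does the relaxation have only logarithmically many cycles, and
is the gap $n^{-1+o(1)}$? To our knowledge, no bound of the form
$O(n^{-\varepsilon})$ on the gap has been proved.

\subsection{Our results}
We answer both questions affirmatively for the fractional relaxation, starting
with the gap.

\begin{theorem}[The gap]\label{thm:gap}
There are constants $c,C>0$ such that, for all large $n$,
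\[
  \frac cn\le \E[\TSP-\LP]\le \frac{C\log^2n}{n}.
\]
A polynomial-time algorithm finds a tour whose expected length is at most
$\E[\LP]+C\log^2n/n$. The upper bound and the algorithm remain valid for lengths
that are uniform on $[0,1]$.
\end{theorem}

The upper bound applies in particular to the shortest $2$-factor and to the
Held--Karp bound in place of $\LP$. Theorem~\ref{thm:gap} determines the exponent
of the gap but not its exact order. A factor of $\log^2n$ remains, as it does in
the bounds of Frieze and Sorkin~\cite{FS} for the asymmetric problem.

We turn to the cycles. Almost surely the optimal fractional $2$-factor $x$ is
unique. It takes values in $\{0,\frac12,1\}$, and its edges of value $\frac12$
form vertex-disjoint odd cycles (Lemma~\ref{lem:vertex}), which we call
\defn{half-cycles}. The \defn{rounding} $M(x)$ is the spanning subgraph that
contains the edges of value $1$ and, from each half-cycle, the unique matching
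that misses only its smallest vertex. The missed vertices have degree $1$ in
$M(x)$, and all others have degree $2$.

\begin{theorem}[Few cycles]\label{thm:cycles}
There is a constant $C$ such that the expected number of half-cycles is at most
$C\log n$ and, for every $3\le\ell\le n/8$, the expected number of cycles of
$M(x)$ with $\ell$ vertices is at most $C/\ell$.
Hence the expected number of components of $M(x)$ is $O(\log n)$.
\end{theorem}

For comparison, a random permutation has $1/\ell$ cycles of length $\ell$ on
average. Finally, a small gap leaves few candidates for the optimal tour.

\begin{theorem}[Exact solution]\label{thm:exact}
There is an algorithm that returns a shortest tour and that, for any
$\omega=\omega(n)\to\infty$, \whp\ performs at most
$\exp(\omega\sqrt n\log n)$ arithmetic operations.
\end{theorem}

\subsection{Tools and techniques}

\paragraph{Nearest neighbours and boosters}
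The random $k$-nearest neighbour graph $\cO_k$ keeps the $k$ shortest edges at
each vertex. Frieze, Krivelevich and Michaeli~\cite{FKM} used it to build a
Hamilton cycle online from linearly many edges. We take two ideas from their
proof. First, $\cO_k$ is a sparse expander, so P\'osa rotations can be carried
out inside it. Second, the rule that selects it reveals almost nothing about the
edges it rejects, so the edges that close cycles (\emph{boosters}) can be found
in the same instance.

We add lengths to this scheme. We show that \emph{every} spanning system of $t$
paths can be turned into a tour at an extra cost of $O(t\log n/n)$. The statement
holds for all path systems at once, so it applies to the one obtained from the
linear programme.

\paragraph{Switchings that preserve optimality}
The proof of Theorem~\ref{thm:cycles} is the main new ingredient. We alter the
\emph{instance} so that two components of its optimum merge, and we certify the
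new optimum by duality. The difficulty is that a new edge might need a negative
length in order to be chosen. We avoid this by lengthening all other edges at one
of its ends by a large amount $\theta/n$. This costs a factor of $e^{-\theta}$ in
probability. It also makes that end recognisable, since only about an
$e^{-\theta}$ fraction of the vertices look like it. The two factors cancel in
the double count.

Half-cycles need a different switching. The useful fact there is that an odd
cycle must contain an edge whose ends both have nonnegative dual variables.

\subsection{Related work}
Karp's bound for asymmetric instances was improved by Karp and Steele~\cite{KS},
by Dyer and Frieze~\cite{DF}, and by Frieze and Sorkin~\cite{FS}. The last paper
shows that the gap is $O(\log^2n/n)$ \whp\ and $\Omega(1/n)$ in expectation. It
also gives an exact algorithm with running time $\exp(n^{1/2+o(1)})$.
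Theorems~\ref{thm:gap} and~\ref{thm:exact} are the symmetric counterparts of
these results. Our enumeration algorithm follows theirs, and
Corollary~\ref{cor:price} plays the role of their estimate for alternating paths.

For symmetric instances, Krauth and M\'ezard~\cite{KM} predicted that $\TSP$
converges to approximately $2.0415$. W\"astlund~\cite{Was} proved this by finding
the limit of $\LP$ and building on Frieze's theorem.

The connectivity of $\cO_k$ was studied by Cooper and Frieze~\cite{CF}.
Rotations are due to P\'osa~\cite{Pos}, and the use of a union bound to find
boosters is explained in~\cite{Kri}. Joining paths by temporary edges that are
later removed is a known device; see, for example,~\cite{Ana}. Conditioning on an
optimal basis goes back to Dyer, Frieze and McDiarmid~\cite{DFM}.

\subsection{Paper organisation and notation}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:ok} studies
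$\cO_k$ and proves the patching statement. Theorem~\ref{thm:cycles} is proved in
Section~\ref{sec:cycles}, and Theorems~\ref{thm:gap} and~\ref{thm:exact} in
Section~\ref{sec:tours}. Section~\ref{sec:open} lists open problems.

The vertex set is $V=[n]$ with $n$ large, logarithms are natural, and
$z^+=\max\{z,0\}$. For a graph $H$ we put $w(H)=\sum_{e\in H}w_e$.
\textbf{From now on all lengths are multiplied by $n$.} Thus each $w_e$ is
exponential with mean $n$, and we must show that $\E[\TSP-\LP]$ is $\Omega(1)$
and $O(\log^2n)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fractional $2$-factors}
Almost surely no two vertices of the polytope of fractional $2$-factors have the
same length. The optimum is then unique and is a vertex. The structure of the
vertices is classical.

\begin{lemma}\label{lem:vertex}
If $x$ is a vertex of the polytope, then the edges with $0<x_e<1$ form
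vertex-disjoint odd cycles, and $x_e=\frac12$ on them.
\end{lemma}

\begin{proof}
The columns of the incidence matrix indexed by these edges are linearly
independent, and no vertex of $K_n$ meets exactly one of these edges. Each
component they form therefore has minimum degree at least $2$ and no more edges
than vertices, so it is a cycle. Independence forces the cycle to be odd.
Consecutive values along it sum to $1$, so all of them equal $\frac12$.
\end{proof}

A \defn{potential} for a fractional $2$-factor $x$ is a vector
$y\in\mathbb R^V$ such that
\begin{equation}\label{eq:slack}
  w_{ab}\ge y_a+y_b\ \text{ if }x_{ab}<1,
  \qquad\quad
  w_{ab}\le y_a+y_b\ \text{ if }x_{ab}>0.
\end{equation}
By linear programming duality, $x$ is optimal if and only if it has a potential.
Write $r_{ab}=w_{ab}-y_a-y_b$. Every fractional $2$-factor $x'$ satisfies
\begin{equation}\label{eq:excess}
  w\cdot x'-w\cdot x=\sum_e r_e(x'_e-x_e),
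\end{equation}
and each term of this sum is nonnegative.

For $Q\subseteq V$, let $N_x(Q)$ be the set of vertices $v$ with $x_{uv}>0$ for
some $u\in Q$. Since $2|Q|=\sum_{u\in Q}\sum_vx_{uv}\le2|N_x(Q)|$, we have
\begin{equation}\label{eq:hall}
  |N_x(Q)|\ge|Q|.
\end{equation}

\subsection{Conditioning on a basis}
Replace the degree $2$ at each vertex $v$ by $2+\varepsilon^v$, where
$\varepsilon=\varepsilon(n)>0$ is sufficiently small. This is the usual
lexicographic perturbation. The polytope stays nonempty, because the incidence
matrix has rank $n$ and $x\equiv2/(n-1)$ lies strictly inside the cube.
It becomes nondegenerate, and each of its feasible bases is also feasible for the
unperturbed programme.

A vertex of the perturbed polytope partitions the edges into a basis $B$ of $n$
edges, a set $E_0$ of edges of value $0$, and a set $E_1$ of at most $n$ edges of
value $1$. We call $(B,E_0,E_1)$ a \defn{frame}. The equations $r_e=0$ for
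$e\in B$ determine a vector $y$. By nondegeneracy, the frame is optimal if and
only if $r\ge0$ on $E_0$ and $r\le0$ on $E_1$.

Almost surely exactly one frame is optimal. The unperturbed optimum $x$ then
equals $0$ on $E_0$ and $1$ on $E_1$, and $y$ is a potential for $x$. This frame
can be computed with polynomially many arithmetic operations~\cite{Tar}.

Once the lengths in $B$ are given, optimality of a fixed frame imposes a separate
condition on each remaining length. This yields the following fact, as
in~\cite{DFM}.

\begin{lemma}\label{lem:frame}
Conditioned on the optimal frame and on the lengths in $B$, the other lengths are
independent. If $ab\in E_0$, then $w_{ab}-(y_a+y_b)^+$ is exponential with mean
$n$. If $ab\in E_1$, then $w_{ab}$ is exponential with mean $n$, conditioned to
lie in $[0,y_a+y_b]$.
\end{lemma}

\subsection{Rotations and boosters}
Let $P$ be a Hamilton path with an end $v$, and let $u\ne v$ be a vertex that is
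not adjacent to $v$ on $P$. Let $v'$ be the neighbour of $u$ on $P$ in the
direction of $v$. The \defn{rotation} with \defn{pivot} $u$ inserts $vu$ and
deletes $uv'$. The result is a Hamilton path in which $v'$ replaces $v$ as an
end, and the other end is unchanged. If a sequence of rotations leads to a path
with ends $v$ and $v^*$, then the edge $vv^*$ completes a tour. Such edges are
our boosters.

\section{The random $k$-nearest neighbour graph}\label{sec:ok}
Fix $k=24$ and $\beta=10^{-4}$. Let $N_k(v)$ be the set of the $k$ vertices
nearest to $v$, and let $\rho(v)$ be the length of the $k$th shortest edge at
$v$. Put $N_k(S)=\bigcup_{v\in S}N_k(v)$. The graph $\cO_k$ consists of the edges
$vu$ with $u\in N_k(v)$.

\begin{observation}\label{obs:fresh}
Conditioned on $\cO_k$ and on the lengths of its edges, the variables
$w_{uv}-\max\{\rho(u),\rho(v)\}$ for $uv\notin\cO_k$ are independent and
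exponential with mean $n$.
\end{observation}

\begin{proof}
The data determine $\rho$. An assignment of the remaining lengths is consistent
with the data exactly when $w_{uv}>\max\{\rho(u),\rho(v)\}$ for each
$uv\notin\cO_k$. The claim follows from the memoryless property.
\end{proof}

\begin{lemma}\label{lem:exp}
With probability $1-O(n^{-6})$, every $S\subseteq V$ with $|S|\le\beta n$
satisfies $|N_k(S)|\ge5|S|$.
\end{lemma}

\begin{proof}
If a set $S$ of size $s$ fails, then $S\cup N_k(S)\subseteq W$ for some set $W$
of size $6s$. Fix $S$ and $W$. For $v\in S$, let $\eta(v)$ be the length of the
shortest edge from $v$ to $V\setminus W$. These variables are independent
exponentials of mean at most $2$, and they are independent of the lengths inside
$W$.

The inclusion $N_k(S)\subseteq W$ gives $m=ks/2$ distinct edges $vu$, each
written with a tail $v\in S$ and a head $u\in W$, such that $w_{vu}<\eta(v)$ and
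each $v$ is the tail of $d_v\le k$ of them. A given system of this kind occurs
with probability at most
\[
  \prod_{v\in S}\E\big[(\eta(v)/n)^{d_v}\big]
  \le\prod_{v\in S}d_v!\,(2/n)^{d_v}\le(2k/n)^m.
\]
There are at most $\binom{6s^2}{m}\le(12es/k)^m$ systems, and at most
$\binom n{6s}2^{6s}\le(en/(3s))^{6s}$ pairs $(S,W)$. As $m=12s$, the failure
probability is at most
\[
  \sum_{1\le s\le\beta n}\left(\frac{192e^3s}{n}\right)^{6s}=O(n^{-6}).\qedhere
\]
\end{proof}

Some vertices have $\rho(v)$ of order $\log n$. The next lemma shows that it is
expensive to connect many such vertices. Put
$\bar w_e=\min\{w_e/2,\,4\log n\}$.

\begin{lemma}\label{lem:trees}
There is a constant $K\ge1$ such that, with probability $1-O(n^{-4})$, the
following hold.
\begin{enumerate}
\item[(i)] Every tree $T\subseteq K_n$ with at most $3\log n$ vertices satisfies
  \[
    \sum_{v\in V(T)}\rho(v)\le K\log n+\tfrac12\bar w(T).
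  \]
  In particular, $\max_v\rho(v)\le K\log n$.
\item[(ii)] Every set of at least $\beta n$ vertices spans more than $n$ edges of
  length at most $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $T$, and let $\rho_T(v)\ge\rho(v)$ be the length of the $k$th shortest edge
from $v\in V(T)$ to $V\setminus V(T)$. These variables are independent of each
other and of the lengths in $T$. Each is a sum of $k$ independent exponentials of
rate at least $3/4$, so $\E e^{\rho_T(v)/2}\le3^k$. Also
$\E e^{-\bar w_e/4}\le\E e^{-w_e/8}+1/n\le9/n$. There are at most $(en)^s$ trees
with $s$ vertices in $K_n$. Therefore
\[
  \E\sum_T\exp\Big(\tfrac12\sum_{v\in V(T)}\rho(v)-\tfrac14\bar w(T)\Big)
  \le\sum_{s\le3\log n}(en)^s\,3^{ks}\,(9/n)^{s-1}=n^{O(1)},
\]
and (i) follows from Markov's inequality.

For (ii), the number of edges of length at most $K$ in a fixed set of
$\lceil\beta n\rceil$ vertices is binomial with mean $\mu\ge\beta^2Kn/3$.
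If $K$ is large, then Chernoff's bound shows that this number is at most $n$ with
probability at most $e^{-\mu/8}\le4^{-n}$. There are at most $2^n$ such sets.
\end{proof}

A \defn{chain} from $v_0$ to $v_s$ is a walk $v_0u_1v_1\dots u_sv_s$ in $K_n$
such that $s\le\log_2n$, the vertices $v_0,\dots,v_s$ are distinct, and
$u_i\in N_k(v_{i-1})$ for each $i$. Call a length function $w^*$
\defn{comparable} if $\bar w\le w^*\le w$. The \defn{price} of the chain under
$w^*$ is
\[
  \sum_{i=1}^s\big(w^*_{v_{i-1}u_i}-w^*_{u_iv_i}\big).
\]

\begin{corollary}\label{cor:price}
If Lemma~\ref{lem:trees}(i) holds, then every chain has price at most $2K\log n$
under every comparable $w^*$.
\end{corollary}

\begin{proof}
Write the price as $A-R$, where $A=\sum_i w^*_{v_{i-1}u_i}$ and
$R=\sum_i w^*_{u_iv_i}$. Let $T$ be a spanning tree of the graph traced by the
chain. It has at most $3\log n$ vertices, and $\bar w(T)\le A+R$. Since the $v_i$
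are distinct,
\[
  A\le\sum_{v\in V(T)}\rho(v)\le K\log n+\tfrac12(A+R).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rotate}
Assume the conclusion of Lemma~\ref{lem:exp}, and let $P$ be a Hamilton path with
an end $v_0$. For more than $\beta n$ vertices $v$, there is a sequence of
rotations of $P$ that moves this end to $v$ and whose successive ends and pivots
form a chain. These sequences can be computed in polynomial time from $P$ and the
sets $N_k(\cdot)$.
\end{lemma}

\begin{proof}
We build sets $S_0=\{v_0\}\subseteq S_1\subseteq\cdots$. Each $v\in S_j$ comes
with a path $P_v$, obtained by at most $j$ rotations whose successive ends are
distinct and lie in $S_j$.

Suppose that $|S_j|\le\beta n$. At least $5|S_j|-3|S_j|$ vertices
$u\in N_k(S_j)$ neither lie in $S_j$ nor have a neighbour on $P$ in $S_j$. Such a
vertex $u$ has not served as an end. It has not served as a pivot either, since
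its first use as a pivot would have put one of its neighbours on $P$ into $S_j$.
Thus $u$ has the same neighbours on $P$ and on every $P_v$.

Choose $v\in S_j$ with $u\in N_k(v)$, and rotate $P_v$ with pivot $u$. The new
end is a neighbour of $u$ on $P$, so it lies outside $S_j$. Each new end arises
from at most two vertices $u$. Adding the new ends to $S_j$ gives a set $S_{j+1}$
with $|S_{j+1}|\ge2|S_j|$. The size therefore exceeds $\beta n$ within $\log_2n$
rounds.
\end{proof}

Apply Lemma~\ref{lem:rotate} to the first end of a directed Hamilton path $P$.
Then apply it to the other end of each resulting path. Let $F(P)$ be the set of
pairs of ends obtained in this way. It has at least $\beta^2n^2/2$ elements and
is determined by $P$ and the sets $N_k(\cdot)$.

\begin{lemma}\label{lem:boost}
With probability $1-O(n^{-6})$, the conclusion of Lemma~\ref{lem:exp} holds and,
for every $P$, the set $F(P)$ contains an edge of length at most
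$\max_v\rho(v)+4\beta^{-2}\log n$.
\end{lemma}

\begin{proof}
Condition on $\cO_k$ and its lengths, and assume the conclusion of
Lemma~\ref{lem:exp}. This fixes every set $F(P)$. If $F(P)$ meets $\cO_k$, it
contains an edge of length at most $\max_v\rho(v)$. Otherwise, by
Observation~\ref{obs:fresh}, it fails with probability at most
\[
  \exp\left(-\frac{\beta^2n^2}{2}\cdot\frac{4\log n}{\beta^2n}\right)=n^{-2n}.
\]
There are at most $n^n$ choices of $P$.
\end{proof}

Let $\cE$ be the event that the conclusions of Lemmas~\ref{lem:exp},
\ref{lem:trees} and~\ref{lem:boost} all hold, so that $\pr(\cE)=1-O(n^{-4})$.
Set
\[
  \Lambda=(6K+4\beta^{-2})\log n.
\]

\begin{proposition}[Patching]\label{prop:patch}
On $\cE$, every union $L$ of $t$ vertex-disjoint paths covering $V$ can be
converted in polynomial time into a tour of length at most $w(L)+t\Lambda$.
\end{proposition}

\begin{proof}
The function $w^*=\min\{w,\Lambda\}$ is comparable. Call an edge \emph{long} if
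its length is at least $\Lambda$. Join the paths arbitrarily into a tour $H$, so
that $w^*(H)\le w(L)+t\Lambda$.

Suppose that $H$ has a long edge. Delete it to obtain a path $P$, and take the
booster in $F(P)$ given by Lemma~\ref{lem:boost}. Perform the two sequences of
rotations that lead to this booster, and close the tour. Each sequence changes
the $w^*$-length by the price of its chain. By Corollary~\ref{cor:price}, the
total change is at most
\[
  -\Lambda+2\cdot2K\log n+(K+4\beta^{-2})\log n<0.
\]
None of the inserted edges is long, so the number of long edges has dropped.
After at most $n$ repetitions no long edge remains, and $w$ agrees with $w^*$ on
the tour.
\end{proof}

Chains also control potentials.

\begin{lemma}\label{lem:pot}
Assume $\cE$. Let $w^*$ be comparable, let $x$ be an optimal fractional
$2$-factor for $w^*$, and let $y$ be a potential for $x$ with respect to $w^*$.
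Then fewer than $\beta n$ vertices have $y_v>K/2$, and $|y_v|\le\Lambda$ for
every $v$.
\end{lemma}

\begin{proof}
If $y_a,y_b>K/2$ and $w_{ab}\le K$, then $x_{ab}=1$ by~\eqref{eq:slack}. At most
$n$ edges have value $1$, so the first claim follows from
Lemma~\ref{lem:trees}(ii).

Fix $v_0$, and consider chains from $v_0$ with $x_{v_{i-1}u_i}<1$ and
$x_{u_iv_i}>0$ for all $i$. Suppose that a set $S$ of at most $\beta n$ vertices
has been reached by such chains, with all their vertices $v_i$ in $S$. Each
$v\in S$ meets at most two edges of value $1$. Hence at least $5|S|-2|S|$
vertices $u$ satisfy $u\in N_k(v)$ and $x_{vu}<1$ for some $v\in S$.
By~\eqref{eq:hall}, one more step reaches at least $2|S|$ new vertices. So more
than $\beta n$ vertices are reached within $\log_2n$ steps, and one of them, say
$v_s$, has $y_{v_s}\le K/2$.

Along the chain to $v_s$, condition~\eqref{eq:slack} gives
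\[
  y_{v_{i-1}}\le w^*_{v_{i-1}u_i}-y_{u_i}
  \le w^*_{v_{i-1}u_i}-w^*_{u_iv_i}+y_{v_i}.
\]
Summing and using Corollary~\ref{cor:price}, we get
$y_{v_0}\le2K\log n+K/2\le\Lambda$. Finally, every $v$ meets an edge $uv$ with
$x_{uv}>0$, and then $y_v\ge-y_u\ge-\Lambda$.
\end{proof}

\section{Cycles of the relaxation}\label{sec:cycles}
This section proves Theorem~\ref{thm:cycles}. Let $x$ be the optimum, $I$ its set
of edges of value $1$, and $Z$ its set of edges of value $\frac12$. Let $U$ be the
vertex set of $Z$, and let $q=q(Z)$ be the number of half-cycles. A vertex meets
one edge of $I$ if it lies in $U$, and two otherwise. In particular, $I$
determines $U$, and $|I|\ge n/2$.

\subsection{Half-cycles}
Since half-cycles are odd, the equations $w_{ab}=z_a+z_b$ for $ab\in Z$ have a
unique solution $z\in\mathbb R^U$. Every potential agrees with $z$ on $U$.
Given $I$ and $z$, call a graph on $U$ \defn{admissible} if it is a spanning
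union of vertex-disjoint odd cycles, avoids $I$, and has $z_a+z_b\ge0$ on each of
its edges $ab$.

\begin{lemma}\label{lem:law}
Conditioned on $I$ and $z$, the graph $Z$ is admissible, and the probability of
each admissible value is proportional to $2^{q(Z)}$.
\end{lemma}

\begin{proof}
Fix $I$, and let $D$ be the set of pairs inside $U$ that are not in $I$. Let
$g(z)$ be the probability that $z$ extends to a vector $y\in\mathbb R^V$
satisfying~\eqref{eq:slack} on all pairs outside $D$. This involves only the
lengths outside $D$, and it does not depend on $Z$.

Now fix a spanning union $Z\subseteq D$ of vertex-disjoint odd cycles on $U$.
The map $z\mapsto(z_a+z_b)_{ab\in Z}$ has determinant $\pm2^{q(Z)}$. Changing
variables, the density of $z$ on the event that $(I,Z)$ is optimal equals
\[
  2^{q(Z)}g(z)\prod_{ab\in Z}\frac{\mathbf 1[z_a+z_b\ge0]}{n}\,e^{-(z_a+z_b)/n}
  \prod_{ab\in D\setminus Z}e^{-(z_a+z_b)^+/n}.
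\]
This vanishes unless $Z$ is admissible. In that case it equals $2^{q(Z)}$ times
$g(z)\,n^{-|U|}\prod_{ab\in D}e^{-(z_a+z_b)^+/n}$, which does not depend on $Z$.
\end{proof}

\begin{proposition}\label{prop:half}
$\E q=O(\log n)$.
\end{proposition}

\begin{proof}
Condition on $I$ and $z$. Call a pair $ab$ \emph{positive} if $z_a,z_b\ge0$.
No edge of an admissible graph joins two vertices where $z$ is negative. An odd
cycle cannot alternate between negative and nonnegative vertices, so each cycle
has a positive edge.

A \emph{switch} of an admissible graph $Z$ is an ordered triple of directed
positive edges $a_1b_1,a_2b_2,a_3b_3$ on three different cycles, such that none
of $b_1a_2,b_2a_3,b_3a_1$ is in $I$. Replacing the first three edges by the last
three merges three odd cycles into one odd cycle. The result $Z'$ is admissible,
and $\pr(Z)=4\pr(Z')$ by Lemma~\ref{lem:law}. Give the switch weight
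$1/(m_1m_2m_3)$, where $m_i$ is the number of positive edges on the cycle
containing $a_ib_i$.

Without the condition involving $I$, the triples in $Z$ would have total weight
$8q(q-1)(q-2)$. If $b_1a_2\in I$, then $a_1b_1$ determines $a_2$ and leaves at
most two choices of $b_2$. Such triples have total weight at most
$2q\cdot2\cdot2q$, and the same holds for the other two pairs. So the switches of
$Z$ have total weight at least $8(q^3-6q^2+2q)$.

Conversely, a switch that produces $Z'$ is determined by a cycle of $Z'$, say
with $m$ positive edges, by the directed positive edge $b_3a_1$ on it, and by
positive integers with $m_1+m_2+m_3=m$. Put $h=\sum_{j\le n}1/j$. Each cycle of
$Z'$ contributes weight at most
\[
  2\sum_{m_1+m_2+m_3=m}\frac{m}{m_1m_2m_3}
  =2\sum_{m_1+m_2+m_3=m}
    \Big(\frac1{m_1m_2}+\frac1{m_1m_3}+\frac1{m_2m_3}\Big)\le6h^2.
\]
Counting the switches in both ways gives $8\,\E[q^3-6q^2+2q]\le24h^2\,\E q$.
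Since $q^3-6q^2\ge q^3/2-128$ for $q\ge0$, we obtain
\[
  (\E q)^3\le\E q^3\le6h^2\,\E q+256.
\]
Thus $\E q=O(\log n)$, uniformly in $I$ and $z$.
\end{proof}

\subsection{Cycles of the rounding}
Let $X_\ell$ be the number of cycles of $M(x)$ with $\ell$ vertices.

\begin{proposition}\label{prop:full}
For $3\le\ell\le n/8$ we have $\E[X_\ell\mathbf 1_{\cE}]\le40K/\ell$.
\end{proposition}

\begin{proof}
For distinct vertices $a,b,u,v$, let $\cA_{abuv}$ be the set of length vectors
$w$ with a unique optimum $x$ that satisfies the following conditions.
\begin{enumerate}
\item[(A1)] The edges $ab$ and $uv$ are in $I$, the edge $ab$ lies on a cycle of
  $M(x)$ with $\ell$ vertices, and $uv$ does not lie on that cycle.
\item[(A2)] $w_{uv}\le K$ and $x_{av}=x_{bu}=0$.
\item[(A3)] Some potential $y$ with $\|y\|_\infty\le\Lambda$ has $y_a\ge y_b$ and
  $y_v\ge y_u$.
\end{enumerate}
We bound $\sum\pr(\cA_{abuv})$ from below and from above.

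\paragraph{Counting configurations}
Assume $\cE$, and fix a potential $y$ and a cycle of $M(x)$ with $\ell$ vertices.
The edges of $M(x)$ outside $I$ form a matching, so at least $\ell/2$ edges of
the cycle lie in $I$. Choose one of them, $ab$.

Of the at least $n/2$ edges of $I$, at most $n/8$ lie on the cycle. An edge of
$I$ longer than $K$ has an end with potential above $K/2$, so by
Lemma~\ref{lem:pot} there are at most $2\beta n\le n/8$ such edges. At most $12$
edges of $I$ meet $N_x(\{a,b\})$. This leaves at least $n/5$ choices of $uv$.
Naming the ends of both edges according to $y$, we obtain
\begin{equation}\label{eq:forward}
  \sum_{a,b,u,v}\pr(\cA_{abuv})\ge\frac{\ell n}{10}\,\E[X_\ell\mathbf 1_{\cE}].
\end{equation}

\paragraph{Altering the instance}
Put $\theta=2\Lambda+K$. Define an affine bijection
$\varphi_{abuv}\colon w\mapsto w'$ by
\begin{gather*}
  w'_{av}=w_{ab}/2,\qquad w'_{bu}=w_{uv},\qquad
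  w'_{ab}=w_{av}+\theta,\qquad w'_{uv}=w_{bu}+2\theta,\\
  w'_{ut}=w_{ut}+\theta\quad\text{for }t\notin\{b,u,v\},
\end{gather*}
leaving the other lengths unchanged. Its Jacobian has absolute value $1/2$. On
nonnegative vectors it raises the sum of all lengths by at most
$3\theta+(n-3)\theta=n\theta$. The density of $w$ is proportional to
$\exp(-\sum_ew_e/n)$, so
\begin{equation}\label{eq:measure}
  \pr\big(\varphi_{abuv}(\cA_{abuv})\big)\ge\tfrac12e^{-\theta}\,\pr(\cA_{abuv}).
\end{equation}

Let $w\in\cA_{abuv}$, with $y$ as in (A3). Obtain $x'$ from $x$ by giving $ab$
and $uv$ the value $0$, and $av$ and $bu$ the value $1$. Obtain $y'$ from $y$ by
adding $\theta$ at $u$. We claim that $y'$ is a potential for $x'$ with respect
to $w'$.

By~\eqref{eq:slack} and (A3), we have $y_a\ge w_{ab}/2$ and
$y_v\ge w_{uv}/2\ge0$. The four special edges therefore satisfy
\begin{align*}
  w'_{av}&=w_{ab}/2\le y'_a+y'_v,
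  &w'_{bu}&\le K=\theta-2\Lambda\le y'_b+y'_u,\\
  w'_{ab}&\ge2\Lambda\ge y'_a+y'_b,
  &w'_{uv}&\ge\theta+2\Lambda\ge y'_u+y'_v.
\end{align*}
On every other edge, the two sides of~\eqref{eq:slack} change by the same amount.
This proves the claim, so $x'$ is optimal for $w'$. The half-cycles have not
changed, and hence
\[
  M(x')=M(x)-ab-uv+av+bu.
\]

\paragraph{Reversing the alteration}
Call a vertex \emph{remote} if one edge at it has length at most $K$ and all the
others have length at least $\theta$. Since $\theta=O(\log n)$, a given vertex is
remote with probability at most
\[
  (n-1)\cdot\frac Kn\cdot e^{-(n-2)\theta/n}\le2Ke^{-\theta}.
\]
The vertex $u$ is remote in $w'$. Moreover, if the optimum of $w'$ is unique,
then $w'$ and $u$ determine $a$, $b$ and $v$. Indeed, $ub$ is the shortest edge
at $u$. Walking along $M(x')$ from $u$ through this edge, we reach $a$ after
$\ell$ steps and $v$ after $\ell+1$ steps.

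For fixed $u$, the sets $\varphi_{abuv}(\cA_{abuv})$ are thus disjoint up to null
sets, and they are all contained in the event that $u$ is remote.
By~\eqref{eq:measure},
\[
  \sum_{a,b,u,v}\pr(\cA_{abuv})\le2e^{\theta}\cdot n\cdot2Ke^{-\theta}=4Kn.
\]
Comparing this with~\eqref{eq:forward} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Proposition~\ref{prop:half} gives the first statement. The second follows from
Proposition~\ref{prop:full}, because $X_\ell\le n/\ell$ and $\cE$ fails with
probability $O(n^{-4})$. The graph $M(x)$ consists of $q/2$ paths, fewer than $8$
cycles with more than $n/8$ vertices, and $\sum_{\ell\le n/8}X_\ell$ shorter
cycles. This gives the last statement.
\end{proof}

\section{Tours}\label{sec:tours}

\subsection{The upper bound}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gap}]
The algorithm has three stages, which we analyse on $\cE$.

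\paragraph{Stage I (Solving the relaxation)}
Compute the optimal fractional $2$-factor $x$, and let $y$ be a potential for it.

\paragraph{Stage II (Rounding)}
Form $M(x)$. By~\eqref{eq:slack}, a half-cycle with vertex set $W$ contributes
$\sum_{v\in W}y_v$ to $\LP$. The matching that replaces it has length
$\sum_{v\in W}y_v-y_{\min W}$. Lemma~\ref{lem:pot} therefore gives
$w(M(x))\le\LP+q\Lambda$.

\paragraph{Stage III (Patching)}
Delete one edge from each cycle of $M(x)$, and apply
Proposition~\ref{prop:patch}. If $M(x)$ has $t$ components, then the resulting
tour $H$ satisfies
\[
  w(H)\le\LP+(q+t)\Lambda.
\]

By Theorem~\ref{thm:cycles}, the expectation of $(q+t)\Lambda$ is $O(\log^2n)$.
Outside $\cE$ a step may fail, in which case the algorithm outputs an arbitrary
tour. Every tour has length at most $n\max_ew_e$, and this variable has $L^2$
norm $O(n^2\log n)$. By the Cauchy--Schwarz inequality, the complement of $\cE$
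contributes $O(\log n)$ to the expectation.

\paragraph{Uniform lengths}
The lengths $\tilde w_e=n(1-e^{-w_e/n})$ are independent and uniform on $[0,n]$,
and $\tilde w$ is comparable. Given $\tilde w$, we recover $w$ and run the
algorithm above. Its output satisfies $\tilde w(H)\le w(H)$.

Let $\tilde x$ be optimal for $\tilde w$. On $\cE$, Lemma~\ref{lem:pot} shows
that $\tilde w_e\le2\Lambda$ whenever $\tilde x_e>0$. For these edges
$w_e\le\tilde w_e+4\Lambda^2/n$. Since $\sum_e\tilde x_e=n$, it follows that
$\LP\le w\cdot\tilde x\le\tilde w\cdot\tilde x+4\Lambda^2$. Hence, on $\cE$,
\[
  \tilde w(H)-\tilde w\cdot\tilde x\le w(H)-\LP+4\Lambda^2.
\]
The complement of $\cE$ is handled as before.
\end{proof}

\subsection{The lower bound}
\begin{lemma}\label{lem:sum}
With probability at least $1/2$, the potential of the optimal frame satisfies
$\sum_vy_v^+\le40n$.
\end{lemma}

\begin{proof}
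Lemma~\ref{lem:frame} gives
\[
  n\binom n2=\E\sum_ew_e\ge\E\Big[n|E_0|+\sum_{ab\in E_0}(y_a+y_b)^+\Big].
\]
At most $2n$ edges lie outside $E_0$, so $\sum_{ab\in E_0}(y_a+y_b)^+$ has
expectation at most $2n^2$. By Markov's inequality and Lemma~\ref{lem:pot}, with
probability at least $3/4-o(1)$ we have
\[
  \sum_{ab\in E(K_n)}(y_a+y_b)^+\le8n^2+4n\Lambda.
\]
Let $Q$ be the set of vertices with negative potential. By~\eqref{eq:slack},
$N_x(Q)$ is disjoint from $Q$, so $|Q|\le n/2$ by~\eqref{eq:hall}. The left-hand
side above is therefore at least $\frac12(n/2-1)\sum_vy_v^+$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gap}]
Let $S$ be a set of three vertices, and let $y$ be the potential of the optimal
frame of the instance on $V\setminus S$. Call $S$ \emph{detached} if its three
edges have length at most $1$ and $w_{su}\ge y_u+2$ for all $s\in S$ and
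$u\notin S$.

Lemma~\ref{lem:sum}, rescaled to $n-3$ vertices, shows that
$\sum_u(y_u+2)^+\le42n$ with probability at least $1/2$. The edges that meet $S$
are independent of $y$. So $S$ is detached with probability at least
$\frac12e^{-126}(1-e^{-1/n})^3$.

Suppose that $S$ is detached, and set $y_s=1/2$ for $s\in S$. Then $y$ is a
potential for the union of the triangle on $S$ with the optimum on
$V\setminus S$. Every edge $e$ leaving $S$ has $r_e\ge3/2$, and a tour uses at
least two such edges. By~\eqref{eq:excess}, $\TSP-\LP\ge3$.

The number $Y$ of detached triples has $\E Y=\Omega(1)$. It is at most the number
of triangles whose edges all have length at most $1$, and the latter has bounded
second moment. Hence $\pr(Y>0)\ge(\E Y)^2/\E Y^2=\Omega(1)$.
\end{proof}

\subsection{An exact algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Compute the optimal frame $(B,E_0,E_1)$ and the numbers $r_e$. A tour is
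determined by the set $D\subseteq E_0\cup E_1$ on which its indicator differs
from $x$, because the degree equations then fix its values on $B$.
By~\eqref{eq:excess}, its length is $\LP+\sum_{e\in D}|r_e|$.

The algorithm lists the subsets $D$ of $E_0\cup E_1$ in nondecreasing order of
$\sum_{e\in D}|r_e|$. It stops at the first subset that gives a tour, and this
tour is optimal. Each subset takes polynomial time. To see this, sort the edges
by $|r_e|$ and keep a heap of candidates. When a subset with largest index $i$ is
removed from the heap, insert the subset obtained by adding $i+1$ and the subset
obtained by replacing $i$ with $i+1$.

Let $\Delta=\TSP-\LP$, and let $J$ be the number of subsets examined. For every
$\lambda>0$ we have
$J\le e^{\lambda\Delta}\prod_{e\notin B}(1+e^{-\lambda|r_e|})$, and so
\[
  \log J\le\lambda\Delta+\sum_{e\notin B}e^{-\lambda|r_e|}.
\]

Condition as in Lemma~\ref{lem:frame}. If $e\in E_0$, then $r_e$ stochastically
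dominates an exponential variable of mean $n$. If $e=ab\in E_1$, then $w_e$ has a
decreasing density on $[0,y_a+y_b]$, so $|r_e|=y_a+y_b-w_e$ stochastically
dominates $w_e$. Removing the conditioning, for every edge $e$ and for
$i\in\{0,1\}$ we get
\[
  \E\big[e^{-\lambda|r_e|}\mathbf 1[e\in E_i]\big]
  \le\E e^{-\lambda w_e}\le\frac1{\lambda n}.
\]
Hence $\E\log J\le\lambda\,\E\Delta+n/\lambda$. Take $\lambda=\sqrt n/\log n$.
Since $\E\Delta=O(\log^2n)$, we obtain $\E\log J=O(\sqrt n\log n)$, and Markov's
inequality finishes the proof.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}
We return to lengths of mean $1$. Our upper bound pays $O(\log n/n)$ for each of
$O(\log n)$ components. A long cycle can be opened in many places, so it ought to
be much cheaper to absorb than a short one. This suggests that the lower bound is
the truth.

\begin{conjecture}
$\E[\TSP-\LP]=\Theta(1/n)$.
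\end{conjecture}

Theorem~\ref{thm:cycles} concerns the fractional optimum, and its proof relies on
vertex potentials. Optimality of an integral $2$-factor requires further dual
variables, attached to odd sets. We have shown that the shortest $2$-factor is
within $O(\log^2n/n)$ of the shortest tour in expectation, but we have not shown
that it has $O(\log n)$ cycles.

Theorem~\ref{thm:gap} implies that $\sqrt n\,(\TSP-\LP)\to0$ in $L^1$. A limit
law at scale $n^{-1/2}$ therefore holds for the optimal tour if and only if it
holds for the linear programme.

Finally, it would be interesting to know whether the running time in
Theorem~\ref{thm:exact} can be made polynomial.

\end{document}
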